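# The 3/4 conjecture for neighbourly codes, and the asymptotic number of nearly neighbourly simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Kisielewicz and Przesławski that a neighbourly code of weight $k\ge2$ without twin pairs has at most $3\cdot2^{k-2}$ words. Consequently, at most $\frac32\cdot2^d$ simplices in $\mathbb R^d$ can pairwise meet in $(d-1)$-dimensional sets. In contrast, we show that the maximum number of *nearly* neighbourly simplices is $(1-o(1))2^{d+1}$. Thus Perles' bound is asymptotically sharp for that problem.

## 1. Introduction

A family of $d$-simplices in $\mathbb R^d$ is *neighbourly* if every two members have a $(d-1)$-dimensional intersection. It is *nearly neighbourly* if every two members are separated by a hyperplane containing a facet of each. Let $S_d$ and $N_d$ be the respective maximum sizes.

Both problems are studied through codes. A *literal* is a Boolean variable $x$ or its negation $\bar x$. A *word* is a finite set of literals on distinct variables, and these variables form its *support*. Equivalently, a word is a string over $\{0,1,*\}$. Two words *conflict at* $x$ if one contains $x$ and the other contains $\bar x$.

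A *code* is a finite set of pairwise conflicting words. It is a *$k$-code* if all its words have size $k$, and it is *neighbourly* if every two words conflict exactly once. The words of a code define disjoint subcubes, so its *volume* $\operatorname{vol}F=\sum_{v\in F}2^{-|v|}$ is at most 1.

Let $b_k$ be the maximum size of a $k$-code with pairwise distinct supports, and let $M_k$ be the same maximum for neighbourly codes. (Two words of a neighbourly code with the same support are called a *twin pair*.)

Given a family of simplices, introduce a variable for each facet hyperplane, and encode each simplex by its $d+1$ facet half-spaces. A simplex is determined by its facet hyperplanes, so the supports are distinct. Two neighbourly simplices have exactly one separating hyperplane, and it contains a facet of each. Hence, as in [3, 10],
$$S_d\le M_{d+1},\qquad N_d\le b_{d+1}\le2^{d+1}.$$

### Previous results

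The problem of determining $S_d$ goes back to Bagemihl [2]. Zaks [12] proved $S_d\ge2^d$, and Perles [10] proved $S_d\le2^{d+1}$. Kisielewicz and Przesławski [8] proved $S_d\le2^{d+1}-2$ and conjectured that $M_k=3\cdot2^{k-2}$. Kisielewicz [7] showed that $2^k-M_k\to\infty$.

The best previous bounds are due to Grytczuk, Kisielewicz and Przesławski [4]. They verified the conjecture for $k\le8$ and proved $M_k<\frac{35}{46}2^k$ for all $k$. They also disproved $S_d=2^d$, obtaining
$$\tfrac98\,2^d\le S_d<\tfrac{35}{23}\,2^d\qquad(d\ge4).$$

For nearly neighbourly families, $N_d\le2^{d+1}-2$ is proved in [9]. That paper poses the problem of estimating $b_k$ and shows $b_k\ge\frac78 2^k$ for $k\ge4$, without a geometric realization. The best lower bound on $N_d$ that we know of is $N_d\ge S_d\ge\frac9{16}2^{d+1}$ for $d\ge4$.

### New results

**Theorem 1.** *For every $k\ge2$ we have $M_k=3\cdot2^{k-2}$. Consequently $S_d\le\frac32\cdot2^d$ for every $d\ge1$.*

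**Theorem 2.** *Let $d\ge60$ and $r=\lfloor\sqrt{(d+1)/61}\rfloor$. Then*
$$N_d\ge(1-13r2^{-r})\,2^{d+1}.$$
*In particular, $N_d/2^{d+1}\to1$ and $b_k/2^k\to1$.*

The value of $S_d$ itself remains open. Theorem 1 gives the best bound obtainable from $S_d\le M_{d+1}$.

Both proofs have parallels in the work of Alon, Grytczuk, Kisielewicz and Przesławski [1] on neighbourly boxes. Their upper bound separates words by their number of jokers and accounts for those with many jokers by volume alone. They also find twin pairs in exact partitions from the vanishing of a signed sum of words. For Theorem 1 we use a similar separation and estimate the squares of similar signed sums. Fourier coefficients were also used in [9], and our restriction step is the "inflation" of [7].

Our construction for Theorem 2 resembles the lower-bound construction of [1], which places codes on disjoint blocks of coordinates and prefixes a label specifying which blocks are used.

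## 2. Proof of Theorem 1

The lower bound is known. Start with $\{x,y\},\{\bar x,z\},\{\bar y,\bar z\}$. Repeatedly take two copies on disjoint variables, and add a new literal to every word of one copy and its negation to every word of the other.

For the upper bound, fix $k$. Call a word *full* if it has size $k$ and *short* if it is smaller. Define its *weight* by
$$\omega(v)=\begin{cases}1&\text{if $v$ is full},\\ \frac34\,2^{k-|v|}&\text{if $v$ is short}.\end{cases}$$
Short words have weight at least $3/2$. We prove the following stronger statement.

**Proposition 3.** *Let $F$ be a neighbourly code whose words have size at most $k$ and whose full words have distinct supports. Then its total weight satisfies $\omega(F)\le\frac34 2^k$.*

For the rest of this section, $F$ is a counterexample involving as few variables as possible, and "word" means a word of $F$. A word *omits* a literal $\ell$ if it contains neither $\ell$ nor $\bar\ell$. A literal is *private* if exactly one word contains it.

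### 2.1. Consequences of minimality

**Lemma 4.**

1. *If a literal occurs in $F$, so does its negation.*
2. *If $\ell$ is a private literal of a full word, then $\bar\ell$ is also a private literal of a full word.*
3. *If a full word $v$ has no private literal, then no word of size $k-1$ has its support contained in that of $v$.*

*Proof.* Let $\ell$ be a literal whose variable occurs in $F$. Delete all words containing $\bar\ell$, and remove $\ell$ from the other words. The new code satisfies the hypotheses of Proposition 3 and has fewer variables, so its weight is less than $\omega(F)$. Therefore
$$\tfrac12\,\#\{\text{full words containing }\ell\}+\omega(\text{short words containing }\ell)<\omega(\text{words containing }\bar\ell).\tag{1}$$
This proves parts 1 and 2.

For part 3, such a word would be $u=(v\setminus\{i,j\})\cup\{\bar j\}$ for distinct $i,j\in v$. No other word contains $\bar j$, since a conflict with $u$ would give it a second conflict with $v$. By (1), at most two words contain $j$, and they are full.

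Every word containing $\bar i$ must contain $j$ in order to conflict with $u$. Hence $\bar i$ is a private literal of a full word. By part 2, $i$ is private to $v$, a contradiction. ∎

### 2.2. Distributing the Fourier mass

For a set $T$ of variables, put
$$\sigma(T)=\sum_{v:\,T\subseteq\operatorname{supp}v}\omega(v)\,(-1)^{\#\{x\in T:\ \bar x\in v\}}.$$
Let $f$ be the function on the Boolean cube equal to 1 on the subcubes of full words, $3/4$ on those of short words, and 0 elsewhere. Its Fourier coefficients are $2^{-k}\sigma(T)$.

Let $n$ be the number of full words. Then $2^k\,\mathbb Ef^2=\frac34\omega(F)+\frac n4$ and $\sigma(\emptyset)=\omega(F)$. Parseval's identity gives
$$\sum_{T\ne\emptyset}\sigma(T)^2=2^k\,\frac n4+\omega(F)\left(\frac34 2^k-\omega(F)\right)<2^k\,\frac n4.\tag{2}$$
We shall contradict this inequality.

Let $v$ be full and let $T\subseteq v$ be a nonempty set of literals. We write $\sigma(T)$ for $\sigma(\operatorname{supp}T)$. A word *opposes* $T$ if it involves every variable of $T$ and conflicts with $v$ at one of them. Up to sign, $\sigma(T)$ is the weight of the words containing $T$ minus the weight of the words opposing $T$.

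Say that $v$ *owns* $T$ if no other word contains $T$. Call $T$ *free* if no word opposes it. Define
$$I_v(T)=\begin{cases}\sigma(T)^2&\text{if $v$ owns $T$},\\1&\text{if $T$ is free and $v$ does not own it},\\0&\text{otherwise},\end{cases}\qquad \Phi(v)=2^{-k}\sum_{\emptyset\ne T\subseteq v}I_v(T).$$
Note that $I_v(T)=1$ for every free $T$.

For a fixed nonempty set of variables, the amounts $I_v$ assigned to full words sum to at most $\sigma^2$. To see this, consider the words involving all these variables. Their restrictions to these variables differ pairwise in at most one place, so there are at most two different restrictions.

- If there is one restriction, each full word receives 1, and $|\sigma|$ is at least the number of these full words.
- If there are two, only owners receive anything. If two full words are both owners, then $\sigma=0$.

Thus (2) implies
$$\sum_{v\text{ full}}\Phi(v)<n/4.\tag{3}$$

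Call a full word *poor* if $\Phi(v)<1/4$. We shall assign distinct full words $\pi(v)$ to the poor words so that
$$\Phi(v)+\Phi(\pi(v))\ge1/2.\tag{4}$$
No $\pi(v)$ is then poor, so the pairs $\{v,\pi(v)\}$ are disjoint. This contradicts (3).

### 2.3. The structure of a poor word

**Lemma 5.** *A poor word $v$ has no private literal. It contains distinct literals $a,b,c$ such that*

**(S)** *every other word containing $b$ contains $\bar a$, and every other word containing $a$ contains $\bar c$.*

*Proof.* Suppose $j\in v$ is private. By Lemma 4, exactly one word contains $\bar j$, and it is full. That word omits some $i\in v$. Every $T\subseteq v$ containing $i$ and $j$ is then free, so $\Phi(v)\ge1/4$, a contradiction.

Define a digraph on $v$ by drawing $i\to j$ if some word contains $\bar i$ and $j$. There are no opposite arcs, since two words cannot conflict twice. Every in-degree is positive, since no literal is private. Extend the digraph to a tournament, with in-degrees $1\le d_1\le\dots\le d_k$.

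A nonempty set that is not free has a vertex dominating all its other vertices. Hence
$$\Phi(v)\ge1-2^{-k}-\sum_{i=1}^k2^{-1-d_i}.$$

Suppose $d_2\ge2$. Then $d_1+\dots+d_j\ge\max\{2j-1,\binom j2\}$ for every $j$. Since the total is $\binom k2$, we have $k\ge5$, and $(d_i)$ is majorized by the $k$-term sequence $(1,2,2,2,3,5,6,\dots)$. Convexity of $2^{-x}$ gives
$$2^{-k}+\sum_i2^{-1-d_i}\le\tfrac14+\tfrac38+\tfrac1{16}+\tfrac1{32}<\tfrac34,$$
which is impossible for a poor word.

So two vertices have in-degree 1. Name them so that $a\to b$, and let $c$ be the in-neighbour of $a$. These literals satisfy (S). ∎

Fix a poor word $v=C\cup\{a,b,c\}$, with $|C|=k-3$, satisfying (S). Some word contains $\bar a,b$, and some word contains $\bar c,a$. Uniqueness of conflicts and (S) give:
$$\text{words with $\bar a$ omit $c$;}\qquad\text{words with $\bar b$ omit $a$;}\qquad\text{words with $\bar c$ omit $b$.}\tag{5}$$
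Moreover, a word containing $\bar a$, $\bar b$ or $\bar c$ contains no negation of a literal of $C$.

Let $R$ be a uniformly random subset of $C$. Call a word *visible* if it contains $R$. The *visible weight* of a family is the total weight of its visible words. It takes values in $\{0\}\cup[1,\infty)$.

**Lemma 6.** *Let $X$ be the visible weight of a family in which no word contains $C$. Then*
$$\mathbb E(1-X)^2\ge\tfrac12,\qquad \mathbb E(1-X)^2+2\Pr(X=0)\ge1.$$
*For $x\in C$, the same holds conditionally on $x\notin R$ if no word of the family contains $C\setminus\{x\}$.*

*Proof.* Let $Z$ be the number of visible words, and let $p_i\le1/2$ be the probabilities that the individual words are visible. Pointwise,
$$(1-X)^2\ge Z-1+2\cdot\mathbf 1_{Z=0}.$$
Visibility is a decreasing event in $R$, and monotone events of the same direction are positively correlated (Harris [6]). Hence $\Pr(Z=0)\ge\prod_i(1-p_i)$.

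The expression $\sum p_i+\alpha\prod(1-p_i)$ is affine in each $p_i\in[0,1/2]$. It is therefore at least $\min_{s\in\mathbb Z_{\ge0}}(s/2+\alpha2^{-s})$. This minimum is $3/2$ for $\alpha=2$ and is $2$ for $\alpha=4$, which gives the two inequalities. The conditional statement is the same argument on $C\setminus\{x\}$. ∎

Let $X_a,X_b,X_c$ be the visible weights of the families of words containing $\{\bar a,b\}$, $\{\bar b,c\}$, $\{\bar c,a\}$, respectively. Put $\rho_j=\mathbb E(1-X_j)^2$. By (S) and (5), $v$ owns $R\cup J$ for each $J$ in the following table.

| $J$ | $\{a,b,c\}$ | $\{a,b\}$ | $\{b,c\}$ | $\{c,a\}$ |
|---|---|---|---|---|
| $I_v(R\cup J)$ | $1$ | $(1-X_a)^2$ | $(1-X_b)^2$ | $(1-X_c)^2$ |

Consequently
$$8\Phi(v)\ge1+\rho_a+\rho_b+\rho_c,\qquad\text{and so}\qquad\rho_a+\rho_b+\rho_c<1.\tag{6}$$

A *companion at $j$* is a word of the family defining $X_j$ that contains $C$. Companions are full, by Lemma 4(3). By Lemma 6 and (6), there are companions at two or more of $a,b,c$.

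Suppose there is a companion at $c$. A word other than $v$ that contains $c$ conflicts with this companion at $c$. It therefore cannot conflict with $v$ in $C\cup\{a\}$, and so it contains $\bar b$. In this case (S) holds for all three cyclic rotations of $(a,b,c)$.

We may therefore choose the labelling so that (S) holds and there are companions at both $a$ and $b$. Call such a labelling *admissible*, and write the companions as
$$u=C\cup\{\bar a,b,p\},\qquad w=C\cup\{\bar b,c,q\}.$$
By (5), the variables of $p$ and $q$ lie outside the support of $v$. We record two facts.

**(P)** *Every word other than $u$ that contains $\bar a$ contains $\bar p$, and such a word exists. Every word containing $a$ omits $p$.*

**(Q)** *Every word other than $w$ that contains $\bar b$ contains $\bar q$, and such a word exists. Every word containing $b$ omits $q$.*

For (P), a word containing $\bar a$ can conflict with $u$ only at $p$. Since $a$ is not private, neither is $\bar a$, by Lemma 4(2). Thus $\bar a$ occurs together with each of $p$ and $\bar p$, and the last assertion follows from uniqueness of conflicts. The proof of (Q) is identical. By (Q), $p$ and $q$ have different variables.

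An admissible labelling has *type II* if some word contains $\bar b$ and $p$. Otherwise it has *type I*.

### 2.4. Type I

**Lemma 7.** *Suppose the labelling has type I and $\rho_a<1/2$. Then every word other than $u,v$ omits at least two literals of $u$, and $\Phi(v)+\Phi(u)\ge1/2$.*

*Proof.* Let $z\ne u,v$, and consider where $z$ conflicts with $u$.

- If the conflict is in $C$, then $z$ also conflicts with $v$ there. It omits $a$, and by (S) it omits $b$.
- If it is at $a$, then $z$ omits $b$ and $p$, by (S), (5) and (P).
- If it is at $b$, then $z$ omits $a$ by (5), and it omits $p$ because the type is I.
- If it is at $p$, suppose that $z$ omits at most one literal of $u$. If $b\in z$, then $\bar a\in z$, so $X_a\ge2$ with probability at least $1/2$. This contradicts $\rho_a<1/2$. If $z$ omits $b$, then $z\supseteq C\cup\{\bar a,\bar p\}$, and its conflict with $w$ forces $z=C\cup\{\bar a,\bar p,\bar q\}$. But in type I this word has no conflict with the word containing $\bar b,\bar q$ supplied by (Q).

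This proves the first assertion.

If $p$ is private, then exactly one word contains $\bar p$, and it omits two literals of $u$. Every subset of $u$ containing $p$ and at least one of these two literals is free. So $\Phi(u)\ge3/8$, while $\Phi(v)\ge1/8$ by (6).

Otherwise, some word other than $u$ contains $p$. By (P) and the type, it conflicts with $u$ at some $x\in C$. Every word containing $\bar p$ must then omit $x$.

Let $t$ be the visible weight of the words containing $\bar a,\bar p$, and let $y\le t$ be the visible weight of those that also contain $b$. Thus $X_a=1+y$. By (S), (P) and the type, $u$ owns the following sets $R\cup J$.

| $J$ | $\{\bar a,b,p\}$ | $\{b,p\}$ | $\{\bar a,p\}$ | $\{\bar a\}$, when $t=0$ |
|---|---|---|---|---|
| $I_u(R\cup J)$ | $(1-y)^2$ | $(1-y)^2$ | $(1-t)^2$ | $X_c^2$ |

Add the contributions to $v$ from $\{a,b,c\}$, $\{a,b\}$ and $\{c,a\}$. Since $(1-X_c)^2+X_c^2\ge1$, we obtain $8(\Phi(v)+\Phi(u))\ge\mathbb EA$, where
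$$A=1+y^2+2(1-y)^2+(1-t)^2+\mathbf 1_{t=0}.$$

If $x\in R$, then $t=y=0$ and $A=5$. It remains to show $\mathbb E(A\mid x\notin R)\ge3$. We always have
$$A\ge2+(1-t)^2+2\cdot\mathbf 1_{t=0}.$$
So Lemma 6 gives the claim unless a word counted by $t$ contains $C\setminus\{x\}$. Such a word omits $b$, by the first assertion. In that case $t\ge y+1$ whenever $x\notin R$, and then $A\ge1+2y^2+2(1-y)^2\ge3$. ∎

### 2.5. Type II

**Lemma 8.** *Suppose the labelling has type II. Then:*

1. *The only words containing $b$ are $v$ and $u$.*
2. *No word contains both $\bar c$ and $q$.*
3. *The set $D=\{x\in C:\text{some word contains }\bar x\text{ and }q\}$ is nonempty. Every word containing $\bar q$ omits all literals of $D$.*
4. *If there is no companion at $c$, then $\Phi(v)+\Phi(w)\ge1/2$.*

*Proof.* Let $e$ be a word containing $\bar b,p$. Then $e\ne w$, so $\bar q\in e$. No word contains $b,\bar p$, since it would conflict twice with $e$. Together with (S) and (P), this proves part 1.

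By (P), some word $z$ contains $\bar a,\bar p$. It omits $b$ and $c$, so its conflict with $w$ forces $\bar q\in z$.

A word containing $\bar c,q$ would conflict with both $z$ and $e$ at $q$. It would therefore contain neither $a$ nor $\bar p$. Since it conflicts with $v$ at $c$, it would have no conflict in $C\cup\{b\}$ either. So it would not conflict with $u$. This proves part 2.

The distinct words $e,z$ both contain $\bar q$. By Lemma 4(2), some word other than $w$ contains $q$. By (Q) and part 2, its conflict with $w$ lies in $C$. Hence $D\ne\emptyset$. Uniqueness of conflicts gives the rest of part 3.

For part 4, Lemma 6 and (6) give $\rho_c\ge1/2$ and $\rho_b<1/2$. Let $t$ now be the visible weight of the words containing $\bar b,\bar q$, and let $y\le t$ be the visible weight of those that also contain $c$. Thus $X_b=1+y$. By (Q) and part 1, $w$ owns the following sets $R\cup J$.

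| $J$ | $\{\bar b,c,q\}$ | $\{\bar b,q\}$ | $\{\bar b\}$, when $t=0$ |
|---|---|---|---|
| $I_w(R\cup J)$ | $(1-y)^2$ | $(1-t)^2$ | $1$ |

In addition, $R\cup\{c,q\}$ is free when $R\cap D=\emptyset$ and $y=0$. Indeed, an opposing word cannot conflict with $w$ in $R$, by the definition of $D$, or at $c$, by part 2. If it conflicts at $q$, then it contains $c,\bar q$. By (5), its conflict with $v$ must be at $b$, so it contributes to $y$.

Adding the contributions to $v$ gives $8(\Phi(v)+\Phi(w))\ge\rho_c+\mathbb EB$, where
$$B=1+y^2+(1-y)^2+(1-t)^2+\mathbf 1_{t=0}+\mathbf 1_{\{y=0,\ R\cap D=\emptyset\}}.$$
It suffices to show $\mathbb EB\ge7/2$. We always have $B\ge2$. If $R$ meets $D$, then $t=y=0$ and $B=4$. This settles the case $|D|\ge2$.

Suppose $D=\{x\}$. We need $\mathbb E(B\mid x\notin R)\ge3$. When $x\notin R$,
$$B\ge2+(1-t)^2+2\cdot\mathbf 1_{t=0}.$$
So Lemma 6 applies unless a word counted by $t$ contains $C\setminus\{x\}$. Such a word does not contain $c$, because $\mathbb Ey^2=\rho_b<1/2$. In that case $t\ge y+1$ whenever $x\notin R$, and then $B\ge2+y^2+\mathbf 1_{y=0}\ge3$. ∎

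### 2.6. Choosing distinct partners

Let $v$ be poor.

*Suppose it has companions at exactly two of $a,b,c$.* Take an admissible labelling. There is no companion at $c$, so $\rho_c\ge1/2$ and $\rho_a,\rho_b<1/2$. Put $\pi(v)=u$ in type I and $\pi(v)=w$ in type II.

*Suppose it has companions at all three.* All three rotations are admissible. By Lemma 8(2), if $(a,b,c)$ has type II, then $(b,c,a)$ has type I. Hence at most one rotation has type II. By (6), at most one of $\rho_a,\rho_b,\rho_c$ is at least $1/2$. We can therefore choose a rotation satisfying the hypotheses of Lemma 7, and we put $\pi(v)=u$ for that rotation.

In every case (4) holds, and $v$ omits exactly one literal of $\pi(v)$.

It remains to prove that $\pi$ is injective. By the first assertion of Lemma 7, a partner chosen in type I is not the partner of any other word. Suppose, then, that distinct words $v,v'$ both choose $w$ in type II, and use primes for the labelling of $v'$.

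The variables of $b$ and $b'$ are different. Otherwise Lemma 8(1) would give $v'=u$, whereas $u$ omits both $c$ and $q$.

The words $v,v'$ cannot both involve both of these variables, since they would conflict twice. By symmetry, assume that $v$ omits $b'$. The only literal of $w$ omitted by $v$ is $q$, so $\bar q\in v'$.

By Lemma 8(3), $v'$ omits some $x\in C$. It omits no other literal of $w$, so it contains $\bar b$, $c$ and $C\setminus\{x\}$. Hence $X_b\ge2$ with probability at least $1/2$, contradicting $\rho_b<1/2$.

Thus $\pi$ is injective, which contradicts (3). This proves Proposition 3 and Theorem 1. ∎

## 3. Proof of Theorem 2

Codes in this section need not be neighbourly.

### 3.1. Realizable codes

An $m$-code is *realizable* if there are a nonzero vector $\varphi\in\mathbb R^m$ and vectors $a_\ell\in\mathbb R^m$, with $a_{\bar\ell}=-a_\ell$, such that the following holds. For every word $v$, the vectors $(a_\ell)_{\ell\in v}$ form a basis in which all coordinates of $\varphi$ are positive.

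In that case the sets
$$\{\xi\in\mathbb R^m:\ \langle\varphi,\xi\rangle=1,\ \ \langle a_\ell,\xi\rangle\ge0\text{ for all }\ell\in v\}$$
are $(m-1)$-simplices in a common affine hyperplane. A conflict between two words gives a separating hyperplane containing a facet of each simplex. So it suffices to construct a realizable $(d+1)$-code of volume at least $1-13r2^{-r}$.

**Lemma 9.** *Let $G\subseteq G'$ be $m$-codes, with $G$ realizable or empty. If each word of $G'\setminus G$ has a variable occurring in no other word of $G'$, then $G'$ is realizable.*

*Proof.* Designate one such variable in each new word. The conditions defining a realization of $G$ are open. We may therefore choose vectors for all undesignated variables so that they realize $G$ and any $m-1$ of them, together with $\varphi$, are independent. Give each designated literal the vector $\varphi$ minus the sum of the other vectors in its word. ∎

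The next counting condition is of the kind used in scene analysis; compare Whiteley [11].

**Lemma 10.** *An $m$-code $G$ is realizable if every nonempty $U\subseteq G$ involves at least $|U|+m-1$ variables.*

*Proof.* Form a matrix $A$ with rows indexed by words and columns by variables. The entry $A_{vx}$ is positive if $x\in v$, negative if $\bar x\in v$, and zero otherwise. Choose the nonzero entries algebraically independent.

Fix $v$. Any $s$ other words involve at least $s$ variables outside $\operatorname{supp}v$. By Hall's theorem [5], the other words have distinct representatives among these variables. Their rows, restricted to the columns outside $\operatorname{supp}v$, are therefore independent.

It follows that $A$ has full row rank. It also follows that every vector on $\operatorname{supp}v$ annihilated by row $v$ extends to a vector in $\ker A$.

Choose $z_1$ with $Az_1=(1,\dots,1)^{\mathsf T}$, and choose $z_2,\dots,z_m\in\ker A$ generically. For every $v$, the restrictions of $z_1,\dots,z_m$ to $\operatorname{supp}v$ are then independent. Put $a_x=(z_1(x),\dots,z_m(x))$. The vectors of each word form a basis, and $\sum_xA_{vx}a_x=(1,0,\dots,0)$. Take this last vector as $\varphi$. ∎

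### 3.2. Labelling two blocks

A *tree of height $h$* is a complete binary tree with distinct variables on its internal nodes. Identify each leaf with the word of size $h$ recording its root path. The subcubes of these words partition the cube. The *colour* $\chi(P)$ of a leaf $P$ is 1 if its last literal is positive, and 0 otherwise.

For $h\ge r$, *prune* the tree by deleting one leaf from each bottom subtree of height $r$. The retained leaves have volume $1-2^{-r}$.

**Lemma 11.** *Let $m,h\ge r\ge1$. Suppose an $m$-code $G$ has a realization in which the vectors of a set $X$ of variables span a space of dimension at most $m-r$. Let $G^0,G^1$ be copies of $G$ that share the variables of $X$ and no others. Take a pruned tree of height $h$ on new variables. Then*
$$\{P\cup v:\ P\text{ a retained leaf},\ v\in G^{\chi(P)}\}$$
*is a realizable $(m+h)$-code. It has a realization in which the vectors of all variables of $G^0,G^1$ span a space of dimension at most $m+r$.*

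*Proof.* The displayed family is a code, since distinct leaves conflict. Let $Y^0,Y^1$ be disjoint sets of $r$ new positive literals. We first show that the $(h+r)$-code $\{P\cup Y^{\chi(P)}\}$ is realizable.

Let $U$ be a nonempty set of retained leaves. In the union of their root paths, let $\nu$ be the number of nodes with exactly one child. These paths involve $|U|-1+\nu$ variables.

If $U$ has only one colour, then $\nu\ge h$. This is clear for $h=1$. For $h\ge2$, induction gives $\nu\ge1+(h-1)$ or $\nu\ge2(h-1)$, according as the root has one child or two.

For arbitrary $U$ we have $\nu\ge h-r+1$. This holds for $h=r$ because a leaf is missing, and the same induction applies.

Thus the words corresponding to $U$ involve at least $|U|-1+h+r$ variables, whether $U$ has one colour or two. Lemma 10 gives a realization in $\mathbb R^{h+r}$. Call its vectors $a'_\ell$ and its distinguished vector $\psi$.

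Now consider the realization $(a,\varphi)$ of $G$. Choose a subspace $V$ of dimension $m-r$ containing the vectors of $X$. The vectors having positive coordinates in the basis of every word of $G$ form a nonempty open set. Choose $y_1,\dots,y_r$ in this set that form a basis modulo $V$.

For $i=0,1$, define a linear map
$$\iota_i:\mathbb R^m\to V\oplus\mathbb R^{h+r}$$
that is the identity on $V$ and sends $y_1,\dots,y_r$ to the $r$ vectors $(0,a'_\ell)$, $\ell\in Y^i$. Give the variables of $G^i$ the images of their original vectors under $\iota_i$. These assignments agree on $X$. Give each tree variable $x$ the vector $(0,a'_x)$.

The $m+h$ vectors of a word $P\cup v$ span $V\oplus\mathbb R^{h+r}$, so they form a basis. The vector $(0,\psi)$ is a strictly positive combination of the vectors of $P$ and the vectors $\iota_{\chi(P)}(y_j)$. Each of the latter is a strictly positive combination of the vectors of $v$. This proves realizability.

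Finally, the images of $\iota_0,\iota_1$ together span a space of dimension at most $(m-r)+2r$. ∎

### 3.3. Filling the uncovered part

We maintain a code $G\sqcup H$ with the following properties:

- $G$ is a realizable $m$-code, with $m\ge r$.
- Each $z\in H$ has size $m+2r\,e(z)$ for an integer $e(z)\ge0$, called its *excess*.

The words of $H$ describe space reserved for later use. Define
$$\Psi(H)=\sum_{z\in H}2^{-|z|}(5/4)^{e(z)},$$
so that $\operatorname{vol}H\le\Psi(H)$.

**Lemma 12.** *From such a pair $(G,H)$ one can construct another such pair $(G',H')$, with $m'=m+10r$, satisfying*
$$\operatorname{vol}(G'\cup H')\ge\operatorname{vol}(G\cup H)-2\cdot2^{-r},\qquad\Psi(H')\le\tfrac89\Psi(H).$$

*Proof.* Take two copies $(G^0,H^0)$ and $(G^1,H^1)$ on disjoint variables. On further disjoint sets of variables, take two identically pruned trees $T_0,T_1$ of height $2r$ and a pruned tree $T$ of height $8r$. Form three kinds of words.

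- **(i)** $P\cup L\cup v$, where $P$ is a retained leaf of $T$, $L$ is a retained leaf of $T_{\chi(P)}$, and $v\in G^{\chi(L)}$.
- **(ii)** $L_0\cup L_1\cup z$, where $L_0,L_1$ are leaves of $T_0,T_1$ with the same colour $i$, and $z\in H^i$.
- **(iii)** $P\cup L_0\cup L_1\cup z$, where $P,L_0,L_1$ are leaves of $T,T_0,T_1$, the leaves $L_0,L_1$ have different colours, and $z\in H^i$ for $i=\chi(L_{\chi(P)})$.

In (ii) and (iii), deleted leaves are allowed too. Words of kind (ii) can omit the long label $P$ because both small trees select the same block.

*These words form a code.* A point of the cube determines leaves $P,L_0,L_1$ of the unpruned trees, and hence the index $i=\chi(L_{\chi(P)})$. If a listed word covers the point, its last part is the unique word of $G^i\cup H^i$ covering the point. This part and the three leaves determine the listed word. Thus the subcubes are disjoint.

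*The words of kind (i) form a realizable $m'$-code.* Apply Lemma 11 to $G$ with $X=\emptyset$ and $h=2r$. This gives a realizable $(m+2r)$-code in which the vectors of the variables of $G^0,G^1$ span a space of dimension at most $m+r$. Apply the lemma again, with these variables as $X$ and $h=8r$. The result is exactly the code (i). Its volume is $(1-2^{-r})^2\operatorname{vol}G$.

*The reserved words.* Consider $z\in H$, with excess $e$. Its two copies give words of kind (ii) of total volume $\frac12 2^{-|z|}$. Their excess relative to $m'$ is $e-3$, which may be negative. They also give words of kind (iii) of the same total volume, with excess $e+1$.

Subdivide each word of negative excess into words of size $m'$ by appending the leaves of a tree on fresh variables. Add the resulting words of colour 1 to the code (i), and call the enlarged code $G'$. The last variable of each added word occurs in no other word of $G'$, so $G'$ is realizable by Lemma 9.

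Let $H'$ consist of all the remaining words, including the colour-0 words just created, which have excess 0. Subdivision preserves volume, so the volume estimate follows.

A subdivided word contributes half its volume to $\Psi(H')$. Since $\frac12\le(5/4)^{-3}\le(5/4)^{e-3}$, we obtain
$$\Psi(H')\le\frac12\left(\frac54+\frac{64}{125}\right)\Psi(H)\le\frac89\Psi(H).\qquad∎$$

To finish, put $m_0=d+1-60r^2$. Then $m_0\ge r^2\ge r$. Start with an unpruned tree of height $m_0$, placing its colour-1 leaves in $G$ and its colour-0 leaves in $H$. The code $G$ is realizable by Lemma 9. The total volume is 1, and $\Psi(H)=1/2$.

Apply Lemma 12 exactly $6r$ times. The final code $G$ is a realizable $(d+1)$-code. Since $(8/9)^6<1/2$,
$$\operatorname{vol}G\ge1-12r2^{-r}-\tfrac12(8/9)^{6r}\ge1-13r2^{-r}.$$
This proves the bound in Theorem 2. The two limits follow from $N_d\le b_{d+1}\le2^{d+1}$. ∎
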